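\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\title{A theorem of the hypercube for flat cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{main}{Main theorem}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mult}{Mult}
\begin{document}
\setcounter{section}{-1}

\begin{abstract}
We consider a product of pointed proper flat families with geometrically
reduced and connected fibres, and a finite locally free commutative group
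scheme $G$. We prove that a flat cohomology class of degree $i$ with values
in $G$ is determined by its restrictions to the coordinate faces as soon as
there are more than $i$ factors. The base is arbitrary, and the order of $G$
need not be invertible. We deduce that the flat cohomology of an abelian
scheme is that of the classifying stack of its Tate module, and we obtain a
formula for the action of multiplication by an integer in every degree.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $X_1,X_2,X_3$ be complete varieties over an algebraically closed field,
with base points $e_1,e_2,e_3$. By the theorem of the cube
(\cite{Mu}, \S 10), a line bundle on $X_1\times X_2\times X_3$ is trivial if
it is trivial on the three faces $x_j=e_j$. On an abelian variety, this says
that $x\mapsto x^*L$ is a quadratic function of $x$, and it determines the
action of multiplication by an integer on the Picard group.

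\subsection{}\label{question}
There is a similar question in every cohomological degree. Let
$X_1,\dots,X_m$ be schemes over $S$ with sections $e_j$, let $X$ be their
product over $S$, and let $G$ be a commutative $S$-group scheme. We put
\[
\tH^i(X,G)=\bigl\{\alpha\in H^i_{\mathrm{fppf}}(X,G)\ :\
\alpha|_{\{x_j=e_j\}}=0\ \text{ for } j=1,\dots,m\bigr\}.
\]
The \emph{theorem of the hypercube} is the assertion
\begin{equation}\label{hyper}
\tH^i(X,G)=0\qquad\text{for } i<m .
\end{equation}
Suppose that the $X_j$ are proper with geometrically connected fibres. If
$G=\mu_n$ and $n$ is invertible on $S$, then (\ref{hyper}) follows from
proper base change and the K\"unneth formula. \textsc{Hoobler} \cite{H} used
this kind of argument in 1972 to prove a theorem of the cube for the torsion
of invertible order in the Brauer group of an abelian scheme.

Both tools fail when $n$ is not invertible. Let $k$ be algebraically closed
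of characteristic $p$. The group $H^1(k[[t]],\mu_p)$ is infinite, whereas
$H^1(k,\mu_p)=0$. If $E$ is a supersingular elliptic curve over $k$, then
$H^1(E,\mu_p)=0$, whereas $\tH^2(E\times E,\mu_p)$ contains a copy of $k$.

\subsection{}
Several results are known over a field. The case $i=1$ is related to the
product formula of \textsc{Mehta} and \textsc{Subramanian} \cite{MS} for the
fundamental group scheme. The group $H^2(X_1\times X_2,\mu_n)$ was studied by
\textsc{D'Addezio} \cite{DA} and \textsc{Skorobogatov} \cite{Sk}. In higher
degrees, the representability theorem of \textsc{Bragg} and \textsc{Olsson}
\cite{BO} gives access to (\ref{hyper}) for projective varieties, through the
Leray spectral sequence.

Over a general base, the best result known to us is the recent theorem of
\textsc{Gallardo}, \textsc{Hernandez} and \textsc{Mathur}
(\cite{GHM}, Theorem 1.3). They prove (\ref{hyper}) for $i=2$, for abelian
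schemes $X_j$, and for $G=\mu_n$ or $\Gm$. Their proof combines continuous
flat cohomology with the representability results of \cite{BO} and of
\textsc{Madapusi} and \textsc{Mondal} \cite{MM}. This leaves open all degrees
$i\geq 3$ and, already in degree $2$, the case of other groups and other
families.

\subsection{}
We prove (\ref{hyper}) \emph{in every degree, over every base, for every
finite locally free commutative group scheme $G$, and for all proper flat
families of finite presentation with geometrically reduced and connected
fibres}. The bound $i<m$ is optimal.

It follows that torsion classes in $H^i(X,\Gm)$ satisfy the same theorem, and
that the whole of $H^2(X,\Gm)$ does so for all smooth proper families. For an
abelian scheme $A$ and a group $G$ killed by $n$, we find that $[k]^*$ acts on
$H^i(A,G)$ as a polynomial of degree at most $i$ in $k$, and that
\[
H^i(A,G)\simeq\varinjlim_s H^i(BA[n^s],G).
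\]
For a product of $m$ abelian schemes, the first group not covered by
(\ref{hyper}) is the group of multi-additive morphisms
$A_1[n]\times\dots\times A_m[n]\to G$.

For $G=\Gm$ our answer is not complete. In degrees $i\geq 3$, we treat classes
of infinite order only for smooth families over a noetherian base whose
reduction is regular.

\subsection{}
The main case is that of a group $G$ killed by Frobenius. The absolute
Frobenius of $X$ then acts by zero on cohomology. It is the composite of the
Frobenius of the base and of $m$ partial Frobenius morphisms, and we show that
each of these is injective on $\tH^i$ for $i<m$. To treat the partial
Frobenius of $X_j$, we regard $X_j$ as part of the base. We lose one factor in
doing so, but we gain one degree because this morphism is schematically
dominant. No representability theorem for cohomology is needed.

Descent along Frobenius for groups of height one is a classical technique; see
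\cite{AM} and \cite{BO}. The reduction to torsion subgroups of abelian schemes
is that of \cite{BBM}. The passage to mixed characteristic uses an elementary
variant of the $p$-adic continuity formula of \textsc{\v{C}esnavi\v{c}ius} and
\textsc{Scholze} \cite{CS}.

\subsection{Plan of the article}
\begin{enumerate}
\item The case of $\mu_p$ on smooth varieties, by means of differential forms.
\item Reduced cohomology, and its vanishing for quasi-coherent coefficients.
\item Resolutions of finite flat groups, and reduction modulo a power of $p$.
\item The effect of a nilpotent thickening or a radicial cover of the base.
\item Statement and proof of the main theorem.
\item Applications to $\Gm$ and to abelian schemes.
\end{enumerate}

\section{An introductory example}

Let $k$ be algebraically closed of characteristic $p$, and let the $X_j$ be
smooth, proper and connected over $k$. We check (\ref{hyper}) for $G=\mu_p$.
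This computation is not used later, but it shows where the bound comes from.

Let $\eps_j:X\to X$ be the morphism which replaces the $j$-th coordinate by
$e_j$. The $\eps_j$ are commuting idempotents, and $\tH^i$ is the image of the
projector $\prod_j(1-\eps_j^*)$. This definition also makes sense for sheaves
of differential forms. Since
$\Omega^1_X=\bigoplus_j\mathrm{pr}_j^*\Omega^1_{X_j}$, the K\"unneth formula
for coherent sheaves gives
\begin{align*}
\tH^*(X,\oo_X)&=\bigotimes_j H^{\geq1}(X_j,\oo_{X_j}),\\
\tH^*(X,\Omega^1_X)&=\bigoplus_j\Bigl(H^*(X_j,\Omega^1_{X_j})\otimes
\bigotimes_{l\neq j}H^{\geq1}(X_l,\oo_{X_l})\Bigr).
\end{align*}
These graded groups vanish in degrees $<m$ and $<m-1$ respectively.

Let $B^1\subset Z^1$ be the sheaves of exact and of closed $1$-forms, let $C$
be the Cartier operator, and put $\nu=\oo_X^\times/(\oo_X^\times)^p$. On the
\'etale site there are exact sequences (\cite{Mi}, III, \S 4)
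\begin{gather*}
0\F\oo_X\xrightarrow{\ a\mapsto a^p\ }\oo_X\F B^1\F0,\qquad
0\F B^1\F Z^1\xrightarrow{\ C\ }\Omega^1_X\F0,\\
0\F\nu\F Z^1\xrightarrow{\ 1-C\ }\Omega^1_X\F0 .
\end{gather*}
They show in turn that $\tH^i$ vanishes for $i<m-1$ on $B^1$, on $Z^1$ and on
$\nu$. As $H^i(X,\mu_p)=H^{i-1}(X,\nu)$, we obtain (\ref{hyper}).

Each summand of $\Omega^1_X$ uses up one factor of $X$, and the shift between
$\mu_p$ and $\nu$ makes up for it. Proposition \ref{radicial} expresses the
same balance without differential forms.

\section{Technical preliminaries}

All group schemes are commutative. Unless otherwise stated, their cohomology
is taken in the fppf topology.

\subsection{Pointed families}
A \emph{pointed family} over a scheme $S$ is a proper flat $S$-scheme of
finite presentation, with geometrically reduced and connected fibres, together
with a section. This notion is stable under base change.

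We fix pointed families $(X_1,e_1),\dots,(X_m,e_m)$, with $m\geq0$, and we
write $X$ for their product over $S$. We define $\eps_j$ as in Section 1. For
an $S$-scheme $T$, the $\eps_j$ induce $T$-endomorphisms of
$X_T=X\times_ST$.

\subsection{Reduced cohomology}
By a \emph{sheaf over $T$} we mean an abelian sheaf for the \'etale topology
on the category of flat $T$-schemes locally of finite presentation. Its
cohomology on such a scheme $U$ is that of its restriction to the small
\'etale site of $U$, and is functorial in $U$. We shall use two kinds of
examples.
\begin{enumerate}
\item A quasi-coherent $\oo_T$-module $M$ defines the sheaf
$U\mapsto\Gamma(U,M_U)$, again denoted by $M$. By flatness, this construction
is exact in $M$.
\item If $\mathcal G$ is a smooth $S$-group scheme and $T'\to T$ is finite, we
write $\mathcal G_{T'}$ for the sheaf $U\mapsto\mathcal G(U\times_TT')$. Its
cohomology on $X_T$ is $H^i(X_{T'},\mathcal G)$. Indeed, finite direct images
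are exact for the \'etale topology, and the \'etale and fppf cohomology of a
smooth group agree (\cite{Gr}, III, 11.7).
\end{enumerate}

Let $K$ be a bounded below complex of sheaves over $T$, or an $S$-group
scheme. We denote by $\tH^i(X_T,K)$ the image of the projector
\[
P=\prod_{j=1}^m(1-\eps_j^*)
\]
on $H^i(X_T,K)$. Since $\eps_j$ is a retraction onto the face $x_j=e_j$, this
agrees with (\ref{question}). The projector $P$ commutes with the maps in long
exact sequences and hypercohomology spectral sequences, so these are also
available for $\tH$.

\begin{lemma}\label{local}
Give $T$ the Zariski or the \'etale topology. Suppose that, for every $i<m$,
the sheaf associated with $U\mapsto\tH^i(X_U,K)$ is zero. Then
$\tH^i(X_T,K)=0$ for $i<m$.
\end{lemma}
\begin{proof}
The $\eps_j$ are $T$-morphisms, so $P$ acts on the Leray spectral sequence of
$X_T\to T$. Its image has $E_2^{a,b}=0$ for $b<m$.
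\end{proof}

\subsection{Quasi-coherent coefficients}
\begin{lemma}\label{coherent}
If $M$ is a quasi-coherent $\oo_T$-module, then $\tH^i(X_T,M)=0$ for $i<m$.
\end{lemma}
\begin{proof}
By (\ref{local}) we may suppose that $T=\Spec R$. The complex
$R\Gamma(X_{j,T},\oo)$ is perfect, and its formation commutes with base
change. The section splits it as $R\oplus Q_j$. Since the fibres are
geometrically reduced and connected, $Q_j\otimes^L_R\kappa(t)$ has no
cohomology in degrees $\leq0$, for every $t\in T$. Hence $Q_j$ is represented
by a bounded complex of projective modules in degrees $\geq1$.

The K\"unneth and projection formulas give
\[
R\Gamma(X_T,M)\simeq M\otimes^L(R\oplus Q_1)\otimes^L\dots\otimes^L(R\oplus Q_m).
\]
Here $P$ is the projection onto $M\otimes Q_1\otimes\dots\otimes Q_m$, which
lies in degrees $\geq m$.
\end{proof}

\section{The coefficient groups}

In this section, $G$ is a finite locally free $S$-group scheme.

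\subsection{Smooth resolutions}\label{resolution}
There is an fppf exact sequence
\[
0\F G\F G^0\xrightarrow{\ d\ }G^1\F0
\]
in which $G^0$ and $G^1$ are smooth and affine (\cite{Be}, 2.2.1). For every
$S$-scheme $Y$, the group $H^i(Y,G)$ is therefore the \'etale hypercohomology
of the complex $G^\bullet=[G^0\to G^1]$, placed in degrees $0$ and $1$. In
particular it commutes with filtered limits of quasi-compact quasi-separated
schemes $Y$ along affine transition morphisms.

If $G$ is killed by $n$, multiplication by $n$ on $G^0$ factors through $G^1$.
We obtain a homomorphism $h:G^1\to G^0$ such that
\begin{equation}\label{homotopy}
hd=n,\qquad dh=n .
\end{equation}

\subsection{Frobenius and Verschiebung}
Suppose that $S$ is an $\Fp$-scheme. We write $F_Y$ for the absolute Frobenius
of a scheme $Y$. If $Y$ is an $S$-scheme, we write $Y^{(p)}$ for its pull-back
by $F_S$, and $F_{Y/S}:Y\to Y^{(p)}$ for the relative Frobenius.

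\begin{lemma}\label{absolute}
For every $S$-scheme $Y$, the pull-back $F_Y^*:H^i(Y,G)\to H^i(Y,G^{(p)})$ is
the map induced by $F_{G/S}:G\to G^{(p)}$.
\end{lemma}
\begin{proof}
For $U$ \'etale over $Y$, the morphism $F_{U/Y}$ identifies $U$ with its
pull-back by $F_Y$. Thus $F_Y$ induces the identity of the small \'etale
topos. Under this identification, the pull-back of $g\in G^a(U)$ is
$g\circ F_U=F_{G^a}\circ g$. As a point of $(G^a)^{(p)}$, this is
$F_{G^a/S}\circ g$. Hence $F_Y^*$ is induced by the relative Frobenius
$G^\bullet\to(G^\bullet)^{(p)}$, which is a morphism of resolutions extending
$F_{G/S}$.
\end{proof}

\begin{lemma}\label{verschiebung}
If the Cartier dual of $G$ is killed by Frobenius, then $\tH^i(X,G)=0$ for
$i<m$.
\end{lemma}
\begin{proof}
By \cite{AM}, Proposition 1.1, such a group fits into an fppf exact sequence
$0\to G\to E^0\to E^1\to0$, where $E^0$ and $E^1$ are the additive groups of
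vector bundles on $S$. Apply (\ref{coherent}) to $E^0$ and $E^1$.
\end{proof}

\subsection{Abelian schemes}\label{raynaud}
By a theorem of \textsc{Raynaud} (\cite{BBM}, 3.1.1), Zariski locally on $S$
the group $G$ is the kernel of an isogeny $A\to B$ of abelian schemes. If $n$
kills $G$, the snake lemma for multiplication by $n$ gives two exact sequences
\begin{equation}\label{snake}
0\to G\to A[n]\to G'\to0,\qquad 0\to G'\to B[n]\to G\to0 .
\end{equation}

\subsection{Reduction modulo a power of $p$}
\begin{lemma}\label{continuity}
Suppose that $S$ is of finite type over $\Z$ and that $G$ is killed by
$n=p^a$. Let $R$ be the strict henselization of $S$ at a point of
characteristic $p$. For $N$ large enough, the maps
$H^i(X_R,G)\to H^i(X_{R/p^N},G)$ are injective.
\end{lemma}
\begin{proof}
Put $Y=X_R$, and let $Y_0$ be its closed fibre. On the small \'etale site of
$Y$, the reduction map $G^\bullet_R\to G^\bullet_{R/p^N}$ is surjective,
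because the terms are smooth. Let $K_N$ be its kernel. By (\ref{homotopy}),
the cohomology sheaves of $K_N$ are killed by $n$. Proper base change for
torsion \'etale sheaves therefore gives
\begin{equation}\label{pbc}
H^i(Y,K_N)=H^i(Y_0,K_N|_{Y_0}).
\end{equation}

Choose $N>a$ such that $p^N$ kills the $p$-power torsion of $\oo_Y$. Let $O$
be the strict local ring of $Y$ at a geometric point of $Y_0$. The ideal
$p^NO$ has no $p$-torsion. We prove two assertions.

\smallskip
(a) \emph{A point $g\in G(O)$ which is trivial modulo $p^N$ is trivial.}

Let $I$ be the augmentation ideal of $G_O$, and let $J\subset p^NO$ be its
image under $g$. Multiplication by $n$ on $G$ induces multiplication by $n$ on
$I/I^2$, so $nI\subset I^2$. Hence
\[
nJ\subset J^2\subset p^NJ=p^{N-a}(nJ).
\]
By Nakayama's lemma $nJ=0$. Since $J\subset p^NO$, we get $J=0$.

\smallskip
(b) \emph{A point $y\in G^1(O)$ which is trivial modulo $p^{N+a}$ is the image
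of a point of $G^0(O)$ which is trivial modulo $p^N$.}

By (\ref{homotopy}), it is enough to find $z\in G^1(O)$, trivial modulo $p^N$,
with $nz=y$. These conditions form a finite system of polynomial equations
over $O$. As $O$ is excellent and henselian, it is enough to solve the system
in the completion $\widehat O$ (\cite{St}, Tag 07QY).

Choose coordinates on the formal group of $G^1$ over $\widehat O$. The
coordinates of $y$ are of the form $np^Nw$. Multiplication by $n$ is given by
power series with linear term $nx$, so that
\[
[n](p^Nv)=np^N\bigl(v+p^{N-a}Q(v)\bigr),
\]
where $Q$ is a tuple of power series whose coefficients tend $p$-adically to
zero. The map $v\mapsto w-p^{N-a}Q(v)$ is a contraction for the $p$-adic
topology, and $\widehat O$ is $p$-adically complete. Its fixed point $v$ gives
the solution $z=p^Nv$.

\smallskip
By (a), the restrictions of $K_N$ and $K_{N+a}$ to $Y_0$ have cohomology only
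in degree $1$. By (b), the inclusion $K_{N+a}\to K_N$ induces zero on this
cohomology sheaf. Hence, by (\ref{pbc}), the map
$H^i(Y,K_{N+a})\to H^i(Y,K_N)$ is zero. So is the map
$H^i(Y,K_{N+a})\to H^i(Y,G)$, which factors through it. Its image is the
kernel of reduction modulo $p^{N+a}$.
\end{proof}

\section{Infinitesimal changes of base}

In this section, $G$ is either finite locally free or smooth and affine over
$S$. In both cases its cohomology is that of a complex $[G^0\to G^1]$ of
smooth affine groups in degrees $0$ and $1$. In the second case we take
$G^1=0$.

\subsection{Nilpotent thickenings}
\begin{lemma}\label{nilpotent}
Let $T_0\subset T$ be a closed subscheme defined by a nilpotent ideal $I$.
The map $\tH^i(X_T,G)\to\tH^i(X_{T_0},G)$ is injective for $i<m$.
\end{lemma}
\begin{proof}
We may suppose that $I^2=0$. For $a=0,1$, smoothness gives an exact sequence
of sheaves over $T$
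\[
0\F\Lie G^a\otimes I\F G^a_T\F G^a_{T_0}\F0 .
\]
By (\ref{coherent}), the complex formed by the two kernels has no reduced
cohomology in degrees $<m$.
\end{proof}

\subsection{Radicial covers}
For a schematically dominant morphism, the comparison involves a cokernel
instead of a kernel. The range of injectivity is then larger by one.

\begin{prop}\label{radicial}
Let $u:T'\to T$ be a finite morphism of noetherian $S$-schemes of
characteristic $p$. Suppose that $\oo_T\to u_*\oo_{T'}$ is injective and that
its image contains all $p$-th powers. Then the map
$\tH^i(X_T,G)\to\tH^i(X_{T'},G)$ is injective for $i\leq m$.
\end{prop}
\begin{proof}
Let $\mathcal G$ be one of the groups $G^0,G^1$. It is affine and our sheaves
are evaluated on flat $T$-schemes, so $\mathcal G_T\to\mathcal G_{T'}$ is
injective. Let $C$ be the cokernel. We claim that
\begin{equation}\label{cokernel}
\tH^i(X_T,C)=0\qquad\text{for } i<m .
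\end{equation}
Granting this, the complex $C^\bullet=G^\bullet_{T'}/G^\bullet_T$ has no
reduced cohomology in degrees $<m$. The proposition then follows from the
exact sequence
\[
\tH^{i-1}(X_T,C^\bullet)\F\tH^i(X_T,G)\F\tH^i(X_{T'},G).
\]
By (\ref{local}), it is enough to prove (\ref{cokernel}) when $T=\Spec A$ and
$T'=\Spec B$, with $A\subset B$.

\smallskip
\emph{Case 1: we have $B=A+J$ for a nilpotent ideal $J$ of $B$.}

Put $I_k=A\cap J^k$, so that $I_k^2\subset I_{k+1}$ for $k\geq1$. Filter
$\mathcal G_{T'}$ by the kernels of reduction modulo $J^k$. By flatness, the
induced filtration of $\mathcal G_T$ is given by the kernels of reduction
modulo $I_k$. As $\mathcal G$ is smooth, the graded pieces of index $0$ are
$\mathcal G_{A/I_1}$ and $\mathcal G_{B/J}$. They are equal, because
$A/I_1=B/J$. For $k\geq1$, the map on graded pieces is the inclusion
\[
\Lie\mathcal G\otimes I_k/I_{k+1}\ \subset\ \Lie\mathcal G\otimes J^k/J^{k+1}.
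\]
Thus $C$ has a finite filtration whose graded pieces are the quasi-coherent
modules $\Lie\mathcal G\otimes J^k/(I_k+J^{k+1})$. We conclude by
(\ref{coherent}).

\smallskip
\emph{Case 2: the general case.}

Let $b_1,\dots,b_s$ generate the $A$-algebra $B$, and put $a_l=b_l^p\in A$.
The algebra
\[
A'=A[t_1,\dots,t_s]/(t_1^p-a_1,\dots,t_s^p-a_s)
\]
is finite and faithfully flat over $A$. For $q\geq0$, let $A_q$ be the tensor
product over $A$ of $q+1$ copies of $A'$, and put $B_q=B\otimes_AA_q$. Then
$A_q\subset B_q$. Take the elements $t_l$ in the first copy of $A'$. Since
$(b_l-t_l)^p=0$, the elements $b_l-t_l$ generate a nilpotent ideal $J$ of
$B_q$, and $B_q=A_q+J$. By Case 1 and the exactness of finite direct images,
the sheaf $C_q=\mathcal G_{B_q}/\mathcal G_{A_q}$ over $T$ satisfies
(\ref{cokernel}).

Let $O$ be a strictly henselian local ring and $O'$ a finite faithfully flat
$O$-algebra. Then the \v{C}ech complex
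\[
0\F\mathcal G(O)\F\mathcal G(O')\F\mathcal G(O'\otimes_OO')\F\cdots
\]
is exact. Indeed, all the rings which appear are finite products of strictly
henselian local rings, so the smooth group $\mathcal G$ has no higher fppf
cohomology on them. Looking at stalks, we see that $\mathcal G_{A_\bullet}$ is
a resolution of $\mathcal G_A$ and that $\mathcal G_{B_\bullet}$ is a
resolution of $\mathcal G_B$. Taking the quotient gives an exact sequence
\[
0\F C\F C_0\F C_1\F\cdots .
\]
Its hypercohomology spectral sequence proves (\ref{cokernel}).
\end{proof}

\section{The theorem of the hypercube}

\begin{main}
Let $S$ be a scheme. Let $X_1,\dots,X_m$ be proper flat $S$-schemes of finite
presentation, with geometrically reduced and connected fibres, and with
sections $e_1,\dots,e_m$. Let $G$ be a finite locally free commutative
$S$-group scheme. Then
\[
\tH^i(X_1\times_S\dots\times_SX_m,\,G)=0\qquad\text{for all } i<m .
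\]
\end{main}

The proof has three steps:
\begin{itemize}
\item groups killed by Frobenius, over a base of finite type over $\Fp$;
\item groups killed by a power of $p$, over the same bases;
\item the passage to an arbitrary base.
\end{itemize}

\subsection{Groups killed by Frobenius}
\begin{prop}\label{frobenius}
The theorem holds if $S$ is of finite type over $\Fp$ and $F_{G/S}=0$.
\end{prop}
\begin{proof}
Fix $i<m$. For $0\leq j\leq m$, put
\[
Z_j=X_1\times_S\dots\times_SX_j\times_SX_{j+1}^{(p)}\times_S\dots\times_SX_m^{(p)} .
\]
This is a product of $m$ pointed families. The absolute Frobenius of $X$ is
the composite
\[
X=Z_m\xrightarrow{\ \varphi_m\ }Z_{m-1}\F\cdots
\xrightarrow{\ \varphi_1\ }Z_0=X^{(p)}\xrightarrow{\ w\ }X .
\]
Here $\varphi_j$ is $F_{X_j/S}$ on the $j$-th factor and the identity on the
others, and $w$ is the base change of $F_S$. All these morphisms commute with
the $\eps_l$, so they preserve reduced cohomology. We show that each of them
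is injective on $\tH^i$.

\smallskip
\emph{The morphism $w$.} The morphism $F_S$ is finite. Its scheme-theoretic
image $S_1\subset S$ is defined by the ideal of elements whose $p$-th power is
zero, and this ideal is nilpotent. The morphism $S\to S_1$ satisfies the
hypotheses of (\ref{radicial}). By (\ref{nilpotent}) and (\ref{radicial}), the
map
\[
w^*:\tH^i(X,G)\F\tH^i(Z_0,G^{(p)})
\]
is injective.

\smallskip
\emph{The morphism $\varphi_j$.} Put $T=X_j^{(p)}$, $T'=X_j$ and
$u=F_{X_j/S}$. The morphism $u$ is finite, and the image of
$\oo_T\to u_*\oo_{T'}$ contains all $p$-th powers. This map is injective on
every geometric fibre over $S$, because these fibres are reduced. Its target
is flat over $S$, so it is injective (\cite{Ma}, 22.5).

Let $Y$ be the product of the $m-1$ other factors of $Z_j$. Then $\varphi_j$
is the morphism $Y_{T'}\to Y_T$. We apply (\ref{radicial}) to $Y$ and to the
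group $G^{(p)}$. Since $i\leq m-1$, the map $\varphi_j^*$ is injective on the
classes of degree $i$ which are killed by $\eps_l^*$ for all $l\neq j$. In
particular it is injective on $\tH^i(Z_{j-1},G^{(p)})$.

\smallskip
It follows that $F_X^*$ is injective on $\tH^i(X,G)$. But $F_X^*=0$ by
(\ref{absolute}).
\end{proof}

\subsection{Bases of characteristic $p$}
\begin{prop}\label{charp}
The theorem holds if $S$ is of finite type over $\Fp$ and $G$ is killed by
$n=p^a$.
\end{prop}
\begin{proof}
Let $A$ be an abelian scheme over $S$, with Frobenius $F:A\to A^{(p)}$ and
Verschiebung $V:A^{(p)}\to A$. There is an exact sequence of finite locally
free groups
\[
0\F\ker F\F A[p]\F\ker V\F0 .
\]
The first group is killed by Frobenius. The Cartier dual of the last is the
Frobenius kernel of the dual abelian scheme. By (\ref{frobenius}) and
(\ref{verschiebung}), the theorem holds for $A[p]$. By successive extensions,
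it holds for $A[n]$.

For general $G$, we may suppose by (\ref{local}) that we have the sequences
(\ref{snake}). They give exact sequences
\begin{gather*}
\tH^{i-2}(X,G)\F\tH^{i-1}(X,G')\F\tH^{i-1}(X,B[n]),\\
\tH^{i-1}(X,G')\F\tH^{i}(X,G)\F\tH^{i}(X,A[n]).
\end{gather*}
For $i<m$, the two groups on the right are zero. Hence $\tH^{i-2}(X,G)=0$
implies $\tH^i(X,G)=0$. We conclude by induction on $i$, starting from
negative degrees.
\end{proof}

\subsection{Passage to an arbitrary base}\label{general}
By (\ref{local}) we may suppose that $S$ is affine. The pointed families $X_j$
and the group $G$ come from a subring of finite type over $\Z$
(\cite{EGA}, 8.8.2, 8.10.5, 9.7.7 and 11.2.6). Since cohomology commutes with
the limit, we may suppose that $S$ is of finite type over $\Z$. The group $G$
is killed by a positive integer, so it is the product of its primary
components. We may thus suppose that it is killed by a power of a prime $p$.

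By (\ref{local}) again, it is enough to prove that $\tH^i(X_R,G)=0$ for $i<m$,
where $R$ is a strict henselization of $S$. Let $k$ be its residue field.

Suppose first that $p$ is invertible in $k$. Then $G_R$ is \'etale, hence
constant, and we are reduced to $G=\Z/p$. By proper base change and the
K\"unneth formula in \'etale cohomology,
\[
\tH^*(X_R,\Z/p)=\bigotimes_{j=1}^mH^{\geq1}(X_{j,k},\Z/p).
\]
This vanishes in degrees $<m$.

Suppose now that $k$ has characteristic $p$. Apply (\ref{charp}) to the
reductions modulo $p$ of the affine \'etale neighbourhoods which define $R$.
In the limit we get $\tH^i(X_{R/p},G)=0$. By (\ref{nilpotent}), we have
$\tH^i(X_{R/p^N},G)=0$ for every $N$. By (\ref{continuity}), we have
$\tH^i(X_R,G)=0$. This completes the proof of the main theorem. \qed

\begin{cor}\label{decomposition}
For $I\subset\{1,\dots,m\}$, let $X_I$ be the product of the $X_j$ with
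$j\in I$. The projections induce an isomorphism
\[
\bigoplus_{|I|\leq i}\tH^i(X_I,G)\simeq H^i(X,G).
\]
\end{cor}
\begin{proof}
The operators $\prod_{j\in I}(1-\eps_j^*)\prod_{j\notin I}\eps_j^*$ are
orthogonal projectors with sum $1$. The image of the one with index $I$ is
$\tH^i(X_I,G)$, which vanishes if $|I|>i$.
\end{proof}

\begin{rem}
Neither properness nor reducedness can simply be omitted. Over a field $k$ of
characteristic $p$, take all the $X_j$ equal to the affine line, pointed at
the origin. The Artin--Schreier class of $x_1\cdots x_m$ is a nonzero element
of $\tH^1(X,\Z/p)$, for every $m\geq1$. If instead
$X_j=\Spec k[x_j]/(x_j^2)$, the function $x_1\cdots x_m$ is a nonzero element
of $\tH^0(X,\alpha_p)$.
\end{rem}

\section{The multiplicative group and abelian schemes}

\subsection{Cohomology with values in $\Gm$}
\begin{theo}\label{gm}
Let $X$ be a product of $m$ pointed families over $S$, and let $i<m$.
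\begin{enumerate}
\item If $\mathcal G$ is a torus or an abelian scheme over $S$, then
$\tH^i(X,\mathcal G)$ is torsion free.
\item If the $X_j$ are smooth, $S$ is noetherian, $S_{\mathrm{red}}$ is
regular and $i\geq2$, then $\tH^i(X,\Gm)=0$.
\item If the $X_j$ are smooth and $m\geq3$, then $\tH^2(X,\Gm)=0$, with no
hypothesis on $S$.
\end{enumerate}
\end{theo}
\begin{proof}
1. By the Kummer sequence, the $n$-torsion of $\tH^i(X,\mathcal G)$ is a
quotient of $\tH^i(X,\mathcal G[n])$. This group is zero by the main theorem.

2. By (\ref{nilpotent}) we may suppose that $S$ is regular. Then $X$ is
regular and noetherian, so $H^i(X,\Gm)$ is torsion for $i\geq2$
(\cite{Gr}, II, 1.4). We conclude by 1.

3. We pass through formal completions, as is done in \cite{GHM} for abelian
schemes. As in (\ref{general}), it is enough to prove that $\tH^q(X_R,\Gm)=0$
for $q\leq2$, where $R$ is a strict henselization of a scheme of finite type
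over $\Z$. Let $\mathfrak m$ be its maximal ideal.

Over the residue field, the vanishing is clear for $q=0$. It is the classical
theorem of the cube for $q=1$, and it is assertion 2 for $q=2$. By
(\ref{nilpotent}) it holds over every $R_N=R/\mathfrak m^N$.

Let $H^q_{\mathrm{cont}}$ be the cohomology of
$R\varprojlim_NR\Gamma(X_{R_N},\Gm)$. The exact sequence
\[
0\F{\varprojlim}^1H^{q-1}(X_{R_N},\Gm)\F H^q_{\mathrm{cont}}
\F\varprojlim H^q(X_{R_N},\Gm)\F0
\]
shows that the projector $P$ is zero on $H^q_{\mathrm{cont}}$ for $q\leq2$.
For a proper scheme over a complete noetherian local ring, the map from
$H^q(-,\Gm)$ to $H^q_{\mathrm{cont}}$ is injective for $q\leq2$. For $q\leq1$
this is Grothendieck's existence theorem, and for $q=2$ it is Theorem 4.8 of
\cite{GHM}; see also \cite{KM}. Thus $\tH^q(X_{\widehat R},\Gm)=0$.

Finally, $\widehat R$ is a filtered colimit of smooth $R$-algebras
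(\cite{St}, Tag 07GC). Each of them has a point over the residue field, and
hence over the henselian ring $R$. It follows that
$H^q(X_R,\Gm)\to H^q(X_{\widehat R},\Gm)$ is injective.
\end{proof}

\subsection{Multiplication on an abelian scheme}
Let $A$ be an abelian scheme over any scheme $S$, with zero section $e$. Let
$n\geq1$. For an $S$-scheme $Y$, we write $\mathcal H^i(Y)$ for one of the two
groups
\[
H^i(Y,G),\qquad H^i(Y,\Gm)[n],
\]
where $G$ is finite locally free and killed by $n$.

\begin{theo}\label{polynomial}
Let $i\geq1$ and $\alpha\in\mathcal H^i(A)$.
\begin{enumerate}
\item For every $S$-scheme $T$ and all $x_0,\dots,x_i\in A(T)$, we have
\[
\sum_{I\subset\{0,\dots,i\}}(-1)^{|I|}\Bigl(\sum_{j\in I}x_j\Bigr)^*\alpha=0 .
\]
\item For every $k\in\Z$, we have
\[
[k]^*\alpha=\sum_{j=0}^i\binom kj\alpha_j,\qquad\text{where }\
\alpha_j=\sum_{l=0}^j(-1)^{j-l}\binom jl[l]^*\alpha .
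\]
\item If $e^*\alpha=0$, then $[k]^*\alpha=0$ for every multiple $k$ of
$n\prod_{p\mid n}p^{\lfloor\log_pi\rfloor}$.
\item If $n$ is prime to $i!$, then
$\mathcal H^i(A)=\bigoplus_{j=0}^i\mathcal H^i(A)_j$, where $[k]^*$ acts on
$\mathcal H^i(A)_j$ by $k^j$ for every $k$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $\sigma:A^{i+1}\to A$ be the sum. The class $P(\sigma^*\alpha)$ is zero,
by the main theorem or by (\ref{gm}). Its pull-back by $(x_0,\dots,x_i)$ is,
up to sign, the sum in 1.

In particular, the $(i+1)$-st finite difference of $k\mapsto[k]^*\alpha$ is
zero. Assertion 2 is then Newton's interpolation formula.

If $e^*\alpha=0$, then $\alpha_0=0$. For $1\leq j\leq i$, the identity
$j\binom kj=k\binom{k-1}{j-1}$ gives $v_p\binom kj\geq v_p(k)-v_p(j)$. Under
the hypothesis of 3, all these binomial coefficients are divisible by $n$,
which kills the $\alpha_j$.

Suppose that $i!$ is invertible modulo $n$. Then 2 can be written
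$[k]^*\alpha=\sum_{j\leq i}k^j\beta_j$. The coefficients of such an expression
are unique, because the Vandermonde determinant of $0,\dots,i$ is invertible
modulo $n$. The relation $[l]^*[k]^*=[kl]^*$ now gives
$[l]^*\beta_j=l^j\beta_j$, and $\alpha=\sum_j\beta_j$. The same uniqueness
shows that the sum in 4 is direct.
\end{proof}

\textsc{Bhatt} \cite{Bh} showed that classes of positive degree with finite
flat coefficients can be killed by finite covers. For classes on an abelian
scheme which vanish along the zero section, assertion 3 gives a cover which is
flat, and whose degree depends only on $n$, $i$ and the relative dimension.

\subsection{The classifying stack of the Tate module}
Let $G$ be finite locally free and killed by $n$. The isogeny $[n^s]:A\to A$
is a torsor under $A[n^s]$, so it defines a morphism $A\to BA[n^s]$. These
morphisms are compatible with the homomorphisms $[n]:A[n^{s+1}]\to A[n^s]$.

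Over a field, \textsc{Nori} \cite{N} identified the fundamental group scheme
of $A$ with its Tate module, and \textsc{Mondal} and \textsc{Reinecke}
\cite{MR} showed that the higher unipotent homotopy groups of $A$ vanish. The
next statement is a cohomological counterpart, over any base and for any $G$.

\begin{theo}\label{kpi1}
For every $i$, the map $\varinjlim_sH^i(BA[n^s],G)\to H^i(A,G)$ is an
isomorphism. In particular, $H^i(A,G)$ depends on $A$ only through the
$p$-divisible groups $A[p^\infty]$ for $p\mid n$.
\end{theo}
\begin{proof}
The \v{C}ech nerve of $[n^s]:A\to A$ has terms $A\times_SA[n^s]^a$. It
projects to the nerve of $S\to BA[n^s]$, whose terms are $A[n^s]^a$. By the
two descent spectral sequences, it is enough to prove that
\[
\varinjlim_sH^b(A[n^s]^a,G)\F\varinjlim_sH^b(A\times_SA[n^s]^a,G)
\]
is bijective for all $a$ and $b$.

The zero section of $A$ gives a retraction which is compatible with the
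transition maps. Let $\alpha\in H^b(A\times_SA[n^s]^a,G)$ lie in its kernel.
If $b=0$, then $\alpha=0$ by the main theorem with $m=1$. If $b\geq1$, apply
assertion 3 of (\ref{polynomial}) over the base $A[n^s]^a$. It shows that
$([n^r]\times\mathrm{id})^*\alpha=0$ for $r$ large. The transition morphism
from level $s+r$ to level $s$ is multiplication by $n^r$ on every factor, so
it factors through $[n^r]\times\mathrm{id}$. Thus $\alpha$ vanishes in the
colimit.
\end{proof}

\subsection{The first nonzero degree}
For $S$-group schemes $\Gamma_1,\dots,\Gamma_m$, we denote by
$\Mult(\Gamma_1,\dots,\Gamma_m;G)$ the group of $S$-morphisms
$\Gamma_1\times_S\dots\times_S\Gamma_m\to G$ which are additive in each
variable.

\begin{theo}\label{top}
Let $A_1,\dots,A_m$ be abelian schemes over $S$, with $m\geq1$, and let $G$ be
finite locally free and killed by $n$. There is a natural isomorphism
\[
\tH^m(A_1\times_S\dots\times_SA_m,\,G)\simeq\Mult(A_1[n],\dots,A_m[n];G).
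\]
\end{theo}
\begin{proof}
The $\eps_j$ are endomorphisms of the abelian scheme $A=\prod A_j$, so they
commute with the isomorphism (\ref{kpi1}). Fix $s\geq1$, put
$\Gamma_j=A_j[n^s]$, and choose an injective resolution $\mathcal I^\bullet$
of $G$ on the big fppf site of $S$. By descent and the Eilenberg--Zilber
theorem, the cohomology of $BA[n^s]=\prod B\Gamma_j$ is that of the total
complex with terms
\[
\mathcal I^b(\Gamma_1^{a_1}\times_S\dots\times_S\Gamma_m^{a_m}).
\]

If $a_j=0$, then $\eps_j$ acts as the identity on this term, and $P$ acts by
zero. The image of $P$ therefore lies in total degrees $\geq m$. Its term of
degree $m$ is $P\,\mathcal I^0(\Gamma_1\times_S\dots\times_S\Gamma_m)$. An
element of this term is killed by the differential of $\mathcal I^\bullet$ if
and only if it is a morphism to $G$. Such a morphism is killed by the $j$-th
simplicial differential if and only if it is additive in the $j$-th variable.
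Conversely, every multi-additive morphism is fixed by $P$. Hence
\[
P\,H^m(BA[n^s],G)=\Mult(\Gamma_1,\dots,\Gamma_m;G).
\]

Since $n$ kills $G$, a multi-additive morphism factors uniquely through the
quotients $\Gamma_j/n\Gamma_j$. Multiplication by $n^{s-1}$ identifies these
with the $A_j[n]$. All the transition maps are thus bijective, and
(\ref{kpi1}) gives the result.
\end{proof}

\begin{rem}
For $m=2$ and $G=\mu_n$, the group on the right is
$\mathrm{Hom}(A_1[n],A_2^\vee[n])$, in agreement with the formulas known over
a field (\cite{DA}, \cite{Sk}).

The theorem also shows that the bound $i<m$ is optimal for $G=\mu_p$ in
characteristic $p$. Take the $A_j$ to be ordinary elliptic curves over an
algebraically closed field, so that $A_j[p]\simeq\mu_p\times\Z/p$. The formula
$(\zeta,c_2,\dots,c_m)\mapsto\zeta^{c_2\cdots c_m}$ defines a nonzero
multi-additive morphism $\mu_p\times(\Z/p)^{m-1}\to\mu_p$. It gives a nonzero
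element of $\tH^m(A_1\times\dots\times A_m,\mu_p)$.
\end{rem}

\end{document}
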